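\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\hG}{\hat G}
\newcommand{\hK}{\hat K}
\newcommand{\hZ}{\hat Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sop}{\sigma^{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
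\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Harder-Narasimhan principle in gauge theory]{The Harder-Narasimhan principle for the universal gauge theoretical moduli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider holomorphic principal bundles with reductive structure group over a compact Hermitian manifold, coupled with a section of an associated bundle whose fibre is a Hamiltonian K\"ahler manifold. With no hypothesis on the fibre, we show that every unstable pair has a unique optimal destabilizing vector. This vector makes the moment-weight inequality an equality, and it is the asymptotic direction of the heat flow. When the fibre is energy complete, for instance compact or linear, the limit of the pair along this vector is semistable for a Levi subgroup, and this property characterizes the vector. An example shows that the last statement is false without completeness. This establishes the Harder-Narasimhan principle proposed by Bruasse and Teleman.
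\end{abstract}

\maketitle

\section{Introduction}

An unstable vector bundle on a curve carries a canonical filtration with semistable quotients \cite{HN}, and the same is true over any compact Hermitian manifold \cite{Br1}. In Geometric Invariant Theory the place of this filtration is taken by Kempf's optimal one-parameter subgroup \cite{Ke}: along it, an unstable point tends to a point which is semistable for the centralizer \cite{RR}. Bruasse and Teleman \cite{BT} extended this theory to Hamiltonian actions on finite dimensional K\"ahler manifolds which are \emph{energy complete}. They proposed that it should also hold for every moduli problem obtained by coupling principal bundles with sections of associated bundles: \emph{an unstable object should have a unique optimal destabilizing vector, and its limit in this direction should be semistable for a new moduli problem.} Bruasse \cite{Br2} proved this for vector bundles and for holomorphic pairs over a curve, by comparing Harder-Narasimhan polygons.

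\medskip

Several other cases are now known. For vector bundles without additional field, the Harder-Narasimhan type computes the infimum of the norm of the mean curvature and governs the heat flow. See \cite{AB} for curves, \cite{DW,Ja,Sib} for K\"ahler manifolds, and \cite{LZZ,CLZZ} for Gauduchon manifolds. For general coupled problems, the two closest results concern curves. Trautwein \cite[Theorem E]{Tr} obtained a unique optimal vector and a sharp moment-weight inequality under four hypotheses: the data on the fibre are real analytic; the fibre contains no holomorphic sphere; the moment map is proper and the fibre is convex at infinity; and the moment map is bounded along rays of nonpositive weight. Halpern-Leistner and Fernandez Herrero \cite{HH} treated algebraic gauged maps from a curve to a projective-over-affine variety, for which they construct a $\Theta$-stratification.

\medskip

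In this paper we prove the principle for the universal oriented pairs of L\"ubke and Teleman \cite{LT}. These include Higgs bundles, twisted quiver bundles and the gauged maps of Mundet i Riera \cite{Mu}. \emph{The base is any compact Hermitian manifold, of any dimension.}

We first prove that an unstable pair has exactly one optimal destabilizing vector of norm one (Theorem \ref{main}). Its weight is minus the infimum of the norm of the moment map, in every $L^p$ norm with $1\leq p\leq\infty$, and the heat flow goes to infinity in its direction. In particular, a pair is semistable if and only if it admits approximate solutions of the Hermitian-Einstein equation. \emph{Nothing is assumed about the Hamiltonian K\"ahler fibre}: neither the hypotheses of \cite{Tr} nor energy completeness.

We then study the limit object, for energy complete fibres. The optimal vector, suitably scaled, is the only one whose limit is semistable for the shifted moment map of its Levi subgroup (Theorem \ref{HNthm}). This is the Harder-Narasimhan theorem for oriented pairs. Without completeness the limit can exist and be unstable (Example \ref{counter}), so this hypothesis cannot be dropped.

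\medskip

No filtration is available in advance in this generality, so we produce the optimal vector analytically. We use the perturbed equation of Uhlenbeck and Yau \cite{UY,LT} and Simpson's weak limit argument \cite{Si}, as Li, Zhang and Zhang \cite{LZZ} did for vector bundles. The proof of optimality is inspired by the theory of convex functions on Hadamard spaces \cite{KLM,Xia,HS}. On a non-K\"ahler base we have no convex Donaldson functional, but convexity in each fibre of the bundle of metrics is enough. For the limit object, the main point is that the weight of a holomorphic section is constant almost everywhere, even if the fibre is neither compact nor algebraic.

\section{Oriented holomorphic pairs}\label{sec2}

Let $(X,g)$ be a compact connected Hermitian manifold of dimension $n$, and let $P=i\Lambda\db\partial=-g^{a\bar b}\partial_a\partial_{\bar b}$ on functions. By \cite{Ga} there is a smooth positive probability measure on $X$ such that $\int Pf=0$ for all $f$. It is the normalized volume when $g$ is Gauduchon. All integrals over $X$ refer to this measure, and $\|\cdot\|$ is the $L^2$ norm. The degree of a Hermitian holomorphic bundle with curvature $R$ is $\int\tr(i\Lambda R)$, and the degree of a coherent sheaf is that of its determinant. Up to a fixed positive factor, this is the usual Gauduchon degree.

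Let $K$ be a closed normal subgroup of a compact Lie group $\hK$, let $G\subset\hG$ be the complexifications, and put $\p=i\mathfrak k$. We fix an invariant symmetric bilinear form $\la\cdot,\cdot\ra$ on $\hat\g$ which is positive definite on $i\hat{\mathfrak k}$. Let $\hG$ act holomorphically on a K\"ahler manifold $F$, with $K$ acting by isometries. We fix a moment map, that is, a $\hK$-equivariant map $\mu:F\to\p$ such that $\grad\la\mu,s\ra$ is the vector field $s^\sharp$ generated by $s$, for all $s\in\p$. The maximal weight of $y\in F$ is
$$w(y,s)=\lim_{t\to+\infty}\la\mu(e^{ts}y),s\ra\in\R\cup\{\infty\}.$$
The limit is increasing, so $w$ is lower semicontinuous.

An \emph{oriented pair} $(Q,\varphi)$ consists of a holomorphic principal $\hG$-bundle $Q$ on $X$, with prescribed quotient $Q/G$, and a holomorphic section $\varphi$ of $Q\times_{\hG}F$. The moduli problem is to classify these pairs modulo the gauge group $\Gamma(Q\times_{\rm Ad}G)$. Ordinary pairs correspond to $\hG=G$.

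\medskip

Fix a reduction of $Q/G$ to $\hK/K$. A \emph{metric} $h$ is a smooth reduction of $Q$ to $\hK$ which induces it. Its elements are called $h$-frames, and $\p_h\subset\ad Q$ is the associated bundle with fibre $\p$. For a section $s$ of $\p_h$, let $he^s$ be the metric with frames $qe^{-s(q)/2}$, where $q$ is an $h$-frame. On an associated vector bundle this is $h(e^s\cdot,\cdot)$. Every metric has this form for a unique $s$.

The values of all metrics at $x\in X$ form a symmetric space $Y_x\simeq G/K$, simply connected and of nonpositive curvature. Its tangent space at $h$ is $\p_h$, with norm $|s|=\la s,s\ra^{1/2}$, and its geodesics are the paths $he^{ts}$. Let $\mu_h(\varphi)$ be $\mu(\varphi)$ computed in $h$-frames. It is the gradient of a convex function on $Y_x$, the Kempf-Ness function \cite{Mu}. The Hermitian-Einstein equation of the pair is $M(h)=0$, where
$$M(h)=\mathrm{pr}_\g(i\Lambda R_h)+\mu_h(\varphi),$$
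$R_h$ is the Chern curvature and $\mathrm{pr}_\g$ is the orthogonal projection. When $g$ is K\"ahler, $M$ is the moment map of the unitary gauge group.

Put $\Psi_t(x)=\int_0^te^{rx}dr$. For a bounded $L^2_1$ section $u$ of $\p_h$ we define
\begin{equation}\label{lt}
\lambda_{h,t}(u)=\int\Big[\la i\Lambda R_h,u\ra+\big(\Psi_t(\ad u)\db u,\db u\big)_h+\la\mu(e^{tu/2}\varphi),u\ra\Big],
\end{equation}
where the last term is computed in $h$-frames. This is increasing in $t\geq0$, and its limit $\lambda_h(u)\in\R\cup\{\infty\}$ is the \emph{maximal weight} of $u$. For smooth $u$ it is the usual one, because
\begin{equation}\label{key}
\lambda_{h,t}(u)=\int\la M(he^{tu}),u\ra
\end{equation}
(compare \cite[Proposition 3.1]{NZ}). Indeed, $R_{he^{tu}}-R_h=\db A$ with $A=\Psi_t(-\ad u)\partial_hu$, and $\la A,u\ra=\frac t2\partial|u|^2$. Hence
$$\la i\Lambda\db A,u\ra=\tfrac t2P|u|^2+\big(\Psi_t(\ad u)\db u,\db u\big)_h,$$
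and we integrate.

\medskip

We now describe the vectors of finite weight holomorphically. All representations of $\hG$ are taken to be unitary on $\hK$.

\begin{lemma}\label{trace}
There are finitely many representations $\rho$ of $\hG$ and numbers $c_\rho>0$ such that $\la a,b\ra=\sum c_\rho\tr(\rho(a)\rho(b))$.
\end{lemma}

\begin{proof}
Suppose that $\hG$ is connected. The form is a positive combination of the Killing forms of the simple ideals, plus a positive definite form on the centre. The squares of the differentials of characters generate a convex cone which is dense in the semidefinite forms on the centre, and therefore contains the definite ones. In general we induce from the identity component. This replaces a trace form by the sum of its conjugates under the group of components.
\end{proof}

For $\xi\in\p$, let $\hG(\xi)$ be the parabolic group of those $p\in\hG$ for which $e^{t\xi}pe^{-t\xi}$ converges as $t\to+\infty$. In any representation $V$ it preserves the sums $V_{\leq a}$ of the eigenspaces of $\xi$ with eigenvalue at most $a$. If $V$ is faithful, $\hG(\xi)$ is the stabilizer of this flag. Recall that $\hG=\hK\hG(\xi)$ and that $\hG/\hG(\xi)$ is identified with the $\hK$-orbit of $\xi$.

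\begin{definition}
A \emph{weighted reduction} $\sigma$ of type $\xi\in\p$ is a holomorphic reduction $Q_\sigma$ of $Q$ to $\hG(\xi)$, defined outside an analytic subset of codimension at least two. For a metric $h$, we let $\sigma_h$ be the section of $\p_h$ which equals $\xi$ in the $h$-frames belonging to $Q_\sigma$. We put $|\sigma|=|\xi|$, and we identify weighted reductions having the same $\sigma_h$ almost everywhere.
\end{definition}

A weighted reduction filters each associated vector bundle $\EE^\rho$ by subbundles $\EE^\rho_{\leq a}$. These extend to saturated coherent subsheaves on $X$, by Levi's extension theorem applied to ratios of Pl\"ucker coordinates. Let $\gr_a\EE^\rho$ be the successive quotients. The \emph{weight} of $\sigma$ is
$$\lambda(\sigma)=\deg\sigma+\int w(\varphi,\sigma_h),\qquad \deg\sigma=\sum_\rho c_\rho\sum_a a\deg(\gr_a\EE^\rho),$$
with $w$ computed in $h$-frames. As in \cite{LT}, the pair is called \emph{semistable} if $\lambda(\sigma)\geq0$ for all $\sigma$, and unstable otherwise.

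If $h,h'$ are two metrics, the rays $he^{t\sigma_h}$ and $h'e^{t\sigma_{h'}}$ stay at bounded distance in $Y_x$, because $e^{t\xi/2}pe^{-t\xi/2}$ is bounded for $p\in\hG(\xi)$. Therefore
\begin{equation}\label{bus}
h\longmapsto-\sigma_h\quad\text{is the gradient of a convex function $b_\sigma$ on $Y_x$,}
\end{equation}
namely $|\sigma|$ times the Busemann function of these rays.

\begin{proposition}\label{weights}
The weight $\lambda(\sigma)$ does not depend on $h$. For every $h$, the section $\sigma_h$ is of class $L^2_1$ and
\begin{equation}\label{mw}
\lambda(\sigma)=\lambda_h(\sigma_h)\geq\int\la M(h),\sigma_h\ra .
\end{equation}
Conversely, a bounded $L^2_1$ section $u$ of $\p_h$ with $\lambda_h(u)<\infty$ equals $\sigma_h$ for some weighted reduction $\sigma$.
\end{proposition}

\begin{proof}
Let $\psi$ be the Kempf-Ness function on $Y_x$, and let $\gamma,\gamma'$ be the two rays above. The slope of $\psi$ at infinity along $\gamma$ is $w=w(\varphi,\sigma_h)(x)$. As $T\to\infty$, the geodesic from $\gamma'(0)$ to $\gamma(T)$, parametrized by $[0,T]$, converges to $\gamma'$. Convexity gives $\psi(\gamma'(t))\leq\psi(\gamma'(0))+tw$. Thus the slope along $\gamma'$ is at most $w$, and by symmetry the slopes are equal.

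As $t\to\infty$, $\Psi_t(x)$ increases to $\Psi_\infty(x)$, which is $-1/x$ for $x<0$ and $\infty$ otherwise. By monotone convergence,
\begin{equation}\label{linf}
\lambda_h(u)=\int\Big[\la i\Lambda R_h,u\ra+\big(\Psi_\infty(\ad u)\db u,\db u\big)_h+w(\varphi,u)\Big].
\end{equation}
We use the Chern-Weil formula \cite{Br1}: the orthogonal projection $\pi$ onto a saturated subsheaf is of class $L^2_1$, and the degree of the subsheaf is $\int[\tr(\pi\, i\Lambda R_h)-|\db\pi|^2]$. In a representation $\rho$, let $a_1<\dots<a_k$ be the eigenvalues of $\xi$, and let $\pi_i$ be the projection onto $\EE^\rho_{\leq a_i}$. Then $\sigma_h=a_k-\sum_{i<k}(a_{i+1}-a_i)\pi_i$ is of class $L^2_1$. With respect to the eigenbundles of $\sigma_h$, the operator $\db$ is triangular, with off-diagonal blocks $\beta_{jl}$, $j<l$. For the trace form we have
$$\big(\Psi_\infty(\ad\sigma_h)\db\sigma_h,\db\sigma_h\big)=\sum_{j<l}(a_l-a_j)|\beta_{jl}|^2=\sum_{i<k}(a_{i+1}-a_i)|\db\pi_i|^2 .$$
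So the first two terms of \eqref{linf}, computed with this form, integrate to
\begin{equation}\label{abel}
a_k\deg\EE^\rho-\sum_{i<k}(a_{i+1}-a_i)\deg\EE^\rho_{\leq a_i}=\sum_aa\deg(\gr_a\EE^\rho).
\end{equation}
Lemma \ref{trace} gives $\lambda_h(\sigma_h)=\lambda(\sigma)$. The inequality in \eqref{mw} is $\lambda_h\geq\lambda_{h,0}$.

Finally let $\lambda_h(u)<\infty$, and work in a faithful representation. By \eqref{linf}, $\db u$ lies almost everywhere in the sum of the negative eigenspaces of $\ad u$. Hence $\db\tr(u^j)=0$ for all $j$. These functions are real, so the spectrum of $u$ is constant. The projection $\pi_i$ onto the sum of the first $i$ eigenspaces is a polynomial in $u$. It is therefore of class $L^2_1$, and the triangular form of $\db u$ gives $(1-\pi_i)\db\pi_i=0$. By the regularity theorem of Uhlenbeck and Yau \cite{UY,Po}, such an orthogonal projection is the projection onto a holomorphic subbundle outside an analytic subset of codimension at least two. So $u$ is smooth on the connected complement of such a subset. Only finitely many $\hK$-orbits in $\p$ have a given spectrum, so $u$ takes its values in one orbit $\hG/\hG(\xi)$. This orbit is a complex submanifold of the flag manifold of the representation. The reduction defined by $u$ is therefore holomorphic.
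\end{proof}

We shall obtain the optimal vector from a perturbed heat flow, used for Higgs bundles in \cite{ZZZ}. Let $\nabla_t\eta=\dot\eta+\frac12[h^{-1}\dot h,\eta]$ be the Levi-Civita derivative along a path in $Y_x$. The covariant derivative of $M$ in the direction $\eta$ is
$$L\eta=\tfrac i2\Lambda(\db\partial_h-\partial_h\db)\eta+\tfrac12\,d\mu(\eta^\sharp),$$
where $\eta^\sharp$ is evaluated at $\varphi$ in $h$-frames. It satisfies
\begin{equation}\label{boch}
\la L\eta,\eta\ra=\tfrac12P|\eta|^2+|\db\eta|^2+\tfrac12|\eta^\sharp|^2 .
\end{equation}
Put $D(\eta)=\big(\int\la L\eta,\eta\ra\big)^{1/2}$. Since $|\partial_h\eta|=|\db\eta|$, integration by parts gives
\begin{equation}\label{sector}
\Big|\int\la L\eta,\zeta\ra\Big|\leq D(\eta)\big(D(\zeta)+C\|\zeta\|\big),
\end{equation}
where $C$ depends only on $(X,g)$.

\begin{proposition}\label{flow}
Let $h_0$ be a metric and $\eps\geq0$. The equation
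$$h^{-1}\dot h=-M(h)-\eps s,\qquad h=h_0e^s,\qquad s(0)=0,$$
has a unique smooth solution for all $t\geq0$, depending smoothly on $h_0$. If $\eps>0$, it converges smoothly to a metric $h_\eps=h_0e^{s_\eps}$ such that
$$M(h_\eps)=-\eps s_\eps,\qquad \eps|s_\eps|\leq\sup|M(h_0)|.$$
\end{proposition}

\begin{proof}
This is a parabolic system for $s$ with principal part $\partial_t+P$. Short time existence, uniqueness and smooth dependence are standard, and we need a priori estimates.

Put $N=M(h)+\eps s$. The vector field $s$ on $Y_x$ is the gradient of $\frac12d(h_0,\cdot)^2$, whose Hessian $H$ is at least $1$. From $\nabla_tN=-LN-\eps HN$ and \eqref{boch} we get
\begin{equation}\label{sub}
(\partial_t+P)|N|^2\leq-2\eps|N|^2 .
\end{equation}
So $|N|\leq e^{-\eps t}\sup|M(h_0)|$. Since $|s|\leq\int_0^t|N|$, the section $s$ is bounded on bounded time intervals, and $\eps|s|\leq\sup|M(h_0)|$ at all times. While $s$ is bounded, the values of $\varphi$ in $h$-frames stay in a compact subset of $F$. This is why no hypothesis on $F$ is needed.

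We now bound first derivatives in terms of the bounds on $s$ and $N$. In a faithful representation put $f=e^s$ and $A=f^{-1}\partial_{h_0}f$. Since $R_h-R_{h_0}$ has values in $\g$, the equation has the form
$$f^{-1}\dot f=-i\Lambda R_h+W(x,f)$$
with $W$ smooth. Thus $f$, $f^{-1}$, $\dot f$ and $i\Lambda R_h$ are bounded. For the Chern connection $\nabla$ of $g$ and $h$,
$$\dot A_c=\nabla_c(f^{-1}\dot f)=-\nabla_c(i\Lambda R_h)+O(1+|A|),\qquad \nabla_{\bar b}A_c=(R_{h_0}-R_h)_{c\bar b}.$$
Differentiate the second identity and use the Bianchi identity, whose torsion term is $O(|R_h|)=O(1+|\nabla A|)$. We find
$$\dot A-g^{a\bar b}\nabla_a\nabla_{\bar b}A=O(1+|A|+|\nabla A|).$$
Exchanging the two derivatives costs $O(|A|)$, because $i\Lambda R_h$ is bounded. Hence
$$(\partial_t+P)|A|^2\leq-|\nabla A|^2+C|A|(1+|A|+|\nabla A|)\leq C'(1+|A|^2).$$
On the other hand, $\db\partial_{h_0}f=\db f\wedge A+f(R_h-R_{h_0})$ gives $(\partial_t+P)\tr f\leq C-c|A|^2$ with $c>0$. The maximum principle for $|A|^2+C''\tr f$, with $C''$ large, bounds $A$.

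In local frames $(\partial_t+P)f$ is a smooth function of $x$, $f$ and $df$. The parabolic $L^p$ and Schauder estimates now bound all derivatives of $f$, so the solution exists for all time. If $\eps>0$, the bounds are uniform in time and $N$ decays exponentially, which gives the convergence.
\end{proof}

We can now state the first main result.

\begin{theorem}\label{main}
For every oriented pair, the function $\lambda(\sigma)+\frac12|\sigma|^2$ attains its minimum at a unique weighted reduction $\sop$. Put $m=|\sop|$.
\begin{enumerate}
\item We have $\lambda(\sop)=-m^2$. The pair is semistable if and only if $m=0$. If $m>0$, then for every metric $h$ the section $\sop_h/m$ is the unique minimizer of $\lambda_h$ among the bounded $L^2_1$ sections of $\p_h$ with $L^2$ norm one, and the minimum is $-m$.
\item For every $1\leq p\leq\infty$ we have $\inf_h\|M(h)\|_{L^p}=m$.
\item Let $h_t=h_0e^{s_t}$ be any solution of the heat flow $h^{-1}\dot h=-M(h)$. As $t\to\infty$, $\sup|M(h_t)|$ decreases to $m$, and
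$$\frac{s_t}{t}\longrightarrow\sop_{h_0},\qquad M(h_t)+\sop_{h_t}\longrightarrow0\qquad\text{in $L^p$ for all $p<\infty$.}$$
\end{enumerate}
\end{theorem}

On a curve $\sop_h$ is smooth, so (1) solves the minimization problem exactly as it is posed in \cite{Br2,Tr}.

\begin{proof}
Fix $h_0$, take $h_\eps$ from Proposition \ref{flow}, and put $u_\eps=\eps s_\eps=-M(h_\eps)$. These sections are uniformly bounded. By \eqref{key},
$$\lambda_{h_0,t}(u_\eps)\leq\lambda_{h_0,1/\eps}(u_\eps)=-\|u_\eps\|^2\qquad\text{for }t\leq1/\eps .$$
Take $t=1$. Since $\Psi_1$ has a positive lower bound on bounded intervals, the $u_\eps$ with $\eps\leq1$ are bounded in $L^2_1$. Along a sequence $\eps\to0$ they converge to a bounded section $u$, weakly in $L^2_1$ and almost everywhere.

For fixed $t$, the first and third terms of \eqref{lt} converge by dominated convergence. Moreover $\Psi_t(\ad u_\eps)^{1/2}\db u_\eps$ converges weakly in $L^2$ to $\Psi_t(\ad u)^{1/2}\db u$, so the second term is lower semicontinuous. Thus $\lambda_{h_0,t}(u)\leq-\|u\|^2$ for all $t$. By Proposition \ref{weights}, $u=\sop_{h_0}$ for a weighted reduction $\sop$. Its norm is $m=\|u\|$, and $\lambda(\sop)\leq-m^2$.

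Let $\sigma$ be any weighted reduction. Apply \eqref{mw} at $h_\eps$, and then use the convexity \eqref{bus} along the geodesic from $h_0$ to $h_\eps$:
$$\lambda(\sigma)\geq-\int\la u_\eps,\sigma_{h_\eps}\ra\geq-\int\la u_\eps,\sigma_{h_0}\ra .$$
In the limit we obtain
\begin{equation}\label{support}
\lambda(\sigma)\geq-\int\la\sop_{h_0},\sigma_{h_0}\ra .
\end{equation}
It follows that $\lambda(\sop)=-m^2$ and that
$$\lambda(\sigma)+\tfrac12|\sigma|^2\geq\lambda(\sop)+\tfrac12m^2+\tfrac12\|\sigma_{h_0}-\sop_{h_0}\|^2 .$$
So $\sop$ is the unique minimizer, and in particular it does not depend on $h_0$. Assertion (1) follows from \eqref{support}, Proposition \ref{weights}, and the Cauchy-Schwarz inequality with its case of equality.

\medskip

For any $h$, \eqref{mw} gives $\int\la M(h),\sop_h\ra\leq-m^2$. As $|\sop_h|=m$ almost everywhere, we deduce
\begin{equation}\label{pyth}
\|M(h)\|_{L^1}\geq m,\qquad\|M(h)+\sop_h\|^2\leq\|M(h)\|^2-m^2 .
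\end{equation}
Since $\|M(h_\eps)\|\to m$ along our sequence, $\inf_h\|M(h)\|=m$. To pass to the heat flow we use the next lemma, known for vector bundles \cite{CLZZ}.

\begin{lemma}
Along the heat flow, $\|M(h_t)\|$ decreases to a limit which does not depend on the initial metric.
\end{lemma}

\begin{proof}
Join two metrics by a smooth path $h_{0,a}$, $0\leq a\leq1$. Let $h_{t,a}$ be the corresponding flows, and put $\eta=h^{-1}\partial_ah$. Then $\nabla_tM=-LM$ and $\nabla_t\eta=-\nabla_aM=-L\eta$. Hence
$$\partial_t\|M\|^2=-2D(M)^2,\qquad\partial_t\|\eta\|^2=-2D(\eta)^2 .$$
So $\|M\|$ is bounded, and $D(M)^2$ and $D(\eta)^2$ are integrable on $[0,\infty)\times[0,1]$. By \eqref{sector},
$$\big|\partial_a\|M\|^2\big|=2\Big|\int\la L\eta,M\ra\Big|\leq2D(\eta)\big(D(M)+C\|M\|\big).$$
The integral of the right side over $[T,T+1]\times[0,1]$ tends to $0$ as $T\to\infty$. The limits for $a=0$ and $a=1$ are therefore equal.
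\end{proof}

The common limit is at most $\|M(h)\|$ for every $h$, so it equals $m$. By \eqref{pyth}, $M(h_t)+\sop_{h_t}\to0$ in $L^2$. By \eqref{sub} these sections are uniformly bounded, so they tend to $0$ in every $L^p$ with $p<\infty$.

Inequality \eqref{sub} also shows that $\sup|M(h_t)|$ decreases. Since the heat operator $e^{-P}$ preserves constants and has a bounded kernel, it gives
$$|M(h_{t+1})|^2\leq e^{-P}|M(h_t)|^2\leq m^2+C\int\big||M(h_t)|^2-m^2\big|\longrightarrow m^2 .$$
With \eqref{pyth}, this proves that $\sup|M(h_t)|\to m$, and it proves (2).

Finally, by \eqref{bus} we have almost everywhere
$$-\la\sop_{h_0},s_t\ra\leq b_{\sop}(h_t)-b_{\sop}(h_0)=\int_0^t\la M(h_r),\sop_{h_r}\ra\,dr .$$
Integrating over $X$ gives $\int\la\sop_{h_0},s_t/t\ra\geq m^2$. On the other hand $\|s_t/t\|\leq\frac1t\int_0^t\|M(h_r)\|dr$, which tends to $m$. So $s_t/t\to\sop_{h_0}$ in $L^2$. The convergence holds in every $L^p$ with $p<\infty$, because $|s_t/t|\leq\sup|M(h_0)|$.
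\end{proof}

\begin{remark}
Trautwein asks in \cite[Remark 1.8]{Tr} whether $\mu$ is always bounded along rays of nonpositive weight. For general fibres it is not. Let $(\C^*)^2$ act on itself, put $x=\log|z_1|^2$ and $y=\log|z_2|^2$, and take the K\"ahler potential
$$\psi(x,y)=\log\sum_{k\geq1}\exp(-k^2-x/k+ky).$$
After scaling the metric, $\mu=(\psi_x,\psi_y)$. This is the mean of $(-1/k,k)$ for a probability measure on the integers $k\geq1$, which escapes to infinity when $y=0$ and $x\to+\infty$. This ray has weight $0$, and $\psi_y\to\infty$ along it. Theorem \ref{main} applies to such fibres as well.
\end{remark}

\section{Graded pairs}

We turn to the limit object. Except in Example \ref{counter}, we now assume that $F$ is \emph{energy complete}: whenever $w(y,\xi)<\infty$, the limit
$$y_\xi=\lim_{t\to+\infty}e^{t\xi}y$$
exists. This is the standing hypothesis of \cite{BT,LT}. It holds for compact $F$ and for linear actions \cite{Te}.

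Let $\hZ$ be the centralizer of $\xi$ in $\hG$. The Levi projection $\hG(\xi)\to\hZ$ sends $p$ to $\bar p=\lim e^{t\xi}pe^{-t\xi}$. The zero set $F^\xi$ of $\xi^\sharp$ is a complex submanifold preserved by $\hZ$.

\begin{lemma}\label{fibre}
Let $\xi\in\p$ and $y\in F$.
\begin{enumerate}
\item For $p\in\hG(\xi)$ we have $w(py,\xi)=w(y,\xi)$. If this weight is finite, then $(py)_\xi=\bar p\,y_\xi$.
\item Suppose that $w(y,\xi)<\infty$ and that $\eta\in\p$ commutes with $\xi$. Then $w(y_\xi,\eta)\leq w(y,\eta)$. If $w(y_\xi,\eta)<\infty$, then for all small $\delta>0$
$$w(y,\xi+\delta\eta)=w(y,\xi)+\delta\,w(y_\xi,\eta).$$
\item Let $U\subset X$ be open and connected, and let $f:U\to F$ be holomorphic. Suppose that $w(f,\xi)<\infty$ on a set of positive measure. Then there is a connected open subset of full measure in $U$ on which $w(f,\xi)$ is a finite constant and $e^{t\xi}f$ converges locally uniformly.
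\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight $w(y,\xi)$ is finite if and only if $y_\xi$ exists, and it then equals $\la\mu(y_\xi),\xi\ra$. Writing $e^{t\xi}py=(e^{t\xi}pe^{-t\xi})e^{t\xi}y$, we see that $(py)_\xi$ exists exactly when $y_\xi$ does, and equals $\bar py_\xi$. The function $\la\mu,\xi\ra$ is locally constant on $F^\xi$. It is also invariant under $\hZ\cap\hK$, which meets every component of $\hZ$. So it is $\hZ$-invariant on $F^\xi$.

For the other assertions we use linear charts. If a compact torus $T\subset K$ fixes a point, Bochner's theorem identifies a neighbourhood of this point, biholomorphically and equivariantly, with a ball $B$ in a unitary representation of $T$. For $s\in i\mathfrak t$ the field $s^\sharp$ is linear in $B$. A forward trajectory of $s^\sharp$ stays in $B$ if and only if its initial point has no component in the positive eigenspaces of $s$. It then converges to the projection of this point onto $\ker s$.

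(2) By (1), $w(e^{t\xi}y,\eta)=w(y,\eta)$, so the inequality follows from lower semicontinuity. If $w(y_\xi,\eta)<\infty$, the point $z=(y_\xi)_\eta$ is fixed by the torus generated by $i\xi$ and $i\eta$. Take a linear chart $B$ centred at $z$. For large $r$, the forward $\eta$-trajectory of $e^{r\eta}y_\xi$ lies in $B$ and tends to the centre. Fix such an $r$. For large $r'$, the forward $\xi$-trajectory of $y'=e^{r'\xi+r\eta}y$ lies in $B$ and tends to $e^{r\eta}y_\xi$.

Hence each weight $\chi$ occurring in $y'$ satisfies either $\chi(\xi)<0$, or $\chi(\xi)=0$ and $\chi(\eta)<0$. For small $\delta>0$ all the $\chi(\xi+\delta\eta)$ are negative, so $y'_{\xi+\delta\eta}=z$. Thus $y_{\xi+\delta\eta}=z$ and $w(y,\xi+\delta\eta)=\la\mu(z),\xi+\delta\eta\ra$. Here $\la\mu(z),\eta\ra=w(y_\xi,\eta)$. Also $\la\mu(z),\xi\ra=w(y,\xi)$, since $z$ and $y_\xi$ lie in the same component of $F^\xi$.

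(3) Cover $F^\xi$ by countably many linear charts $B$, and let $B_{\leq0}\subset B$ be the set of points with no component in the positive eigenspaces of $\xi$. The translates $e^{-k\xi}B_{\leq0}\subset e^{-k\xi}B$, $k\in\mathbb N$, form a countable family of closed complex submanifolds $S_\alpha$ of open sets $V_\alpha$. The union of the $S_\alpha$ is $\{w(\cdot,\xi)<\infty\}$. On each $S_\alpha$ the weight is constant and the flow converges locally uniformly.

Let $O\subset U$ be the open set of points having a neighbourhood which $f$ maps into some $S_\alpha$. Let $N$ be the set of points outside $O$ where $w(f,\xi)<\infty$. Each point of $N$ lies in some $f^{-1}(S_\alpha)$, and this set cuts out a proper analytic subset of the component of $f^{-1}(V_\alpha)$ containing the point. So $N$ is covered by countably many local analytic sets of dimension less than $n$. Its Hausdorff measure $\mathcal H^{2n-1}(N)$ is therefore zero.

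By the hypothesis, $O$ is not empty. Let $U'$ be a component of $O$. The weight is a finite constant on $U'$. The boundary $\partial U'$ in $U$ is disjoint from $O$, and the weight is finite on it by lower semicontinuity. Thus $\partial U'\subset N$. A closed set of $\mathcal H^{2n-1}$ measure zero does not disconnect $U$, so $U'=U\setminus\partial U'$.
\end{proof}

Let $\sigma$ be a weighted reduction of type $\xi$. By (1), the function $w(\varphi,\sigma_h)$ equals $w(f,\xi)$, where $f$ represents $\varphi$ in any local holomorphic frame of $Q_\sigma$. We denote it by $w(\varphi,\sigma)$. The domain of $\sigma$ is connected, so (3) shows that
\begin{equation}\label{const}
w(\varphi,\sigma)\text{ is almost everywhere equal to a constant in }\R\cup\{\infty\}.
\end{equation}

Suppose that $\lambda(\sigma)<\infty$. Conjugate the transition functions of $Q_\sigma$ by $e^{t\xi}$, and replace each $f$ by $e^{t\xi}f$. This gives a path of pairs isomorphic to $(Q,\varphi)$ over the domain of $\sigma$. By the lemma it has a limit as $t\to+\infty$, the \emph{graded pair} $(\gr Q,\gr\varphi)$. Here $\gr Q$ is the $\hZ$-bundle induced by $Q_\sigma$, and $\gr\varphi$ is a holomorphic section of $\gr Q\times_{\hZ}F^\xi$ over a connected open set of full measure.

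As with the classical Harder-Narasimhan quotients in higher dimension, singularities must be allowed. The vector bundles associated with $\gr Q$ by the representations $\rho$ extend to the torsion free sheaves $\bigoplus_a\gr_a\EE^\rho$. If $F$ is the space of a linear representation $\rho$, then $\gr\varphi$ is the image of $\varphi$ in $\gr_0\EE^\rho$ and is defined on all of $X$.

\medskip

The graded pair belongs to a new moduli problem, with groups $G\cap\hZ\subset\hZ$, fibre $F^\xi$ and \emph{shifted moment map} $\mu+\xi$. Let us write down its weights. A weighted reduction $\theta$ of $\gr Q$ has a type $\eta\in\p$ commuting with $\xi$. It is a holomorphic reduction to $\hZ(\eta)=\hZ\cap\hG(\eta)$ outside an analytic subset of $X$ of codimension at least two.

For small $\delta>0$, the flag of $\xi+\delta\eta$ in a given representation refines that of $\xi$ lexicographically. So $\hG(\xi+\delta\eta)$ is the inverse image of $\hZ(\eta)$ in $\hG(\xi)$. The inverse image of $\theta$ in $Q_\sigma$ is therefore a weighted reduction of $Q$ of type $\xi+\delta\eta$, which we denote by $\sigma+\delta\theta$. In particular $\theta$ filters each $\gr_a\EE^\rho$ by saturated coherent subsheaves. Its weight is
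\begin{gather*}
\lambda_{\gr}(\theta)=\deg\theta+\int w(\gr\varphi,\theta)+\la\xi,\eta\ra,\\
\deg\theta=\sum_\rho c_\rho\sum_{a,b}b\deg(\gr_b\gr_a\EE^\rho).
\end{gather*}
Here $w$ still refers to $\mu$, and the term $\la\xi,\eta\ra$ comes from the shift. The integrand is constant almost everywhere, as in \eqref{const}. The graded pair is \emph{semistable} if $\lambda_{\gr}(\theta)\geq0$ for all $\theta$.

\begin{theorem}\label{HNthm}
Let $F$ be energy complete. Every oriented pair has a unique weighted reduction of finite weight whose graded pair is semistable for the shifted moment map. It is the optimal reduction $\sop$.
\end{theorem}

\begin{proof}
Let $\sigma$ have type $\xi$ and finite weight. We compare the weights of the pair and of its graded pair in both directions.

\begin{lemma}\label{up}
If $\theta$ has type $\eta$ and $\lambda_{\gr}(\theta)<\infty$, then for $\delta=1/j$, with $j$ a large integer,
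$$\lambda(\sigma+\delta\theta)=\lambda(\sigma)+\delta\big(\lambda_{\gr}(\theta)-\la\xi,\eta\ra\big).$$
\end{lemma}

\begin{proof}
Additivity of the degree gives $\deg(\sigma+\delta\theta)=\deg\sigma+\delta\deg\theta$. By \eqref{const}, there is a point of $X$ at which the countably many functions $w(\varphi,\sigma)$, $w(\gr\varphi,\theta)$ and $w(\varphi,\sigma+\theta/j)$ all take their generic values. Apply Lemma \ref{fibre}(2) at this point.
\end{proof}

\begin{lemma}\label{down}
For every weighted reduction $\sigma'$ of $Q$ there is a weighted reduction $\theta$ of $\gr Q$, of a type $\eta$ with $|\eta|=|\sigma'|$, such that
$$\lambda(\sigma')\geq\lambda_{\gr}(\theta)-\la\xi,\eta\ra .$$
\end{lemma}

\begin{proof}
Let $\eta$ be the type of $\sigma'$. By the Bruhat decomposition, $\hG$ has finitely many orbits in $\hG/\hG(\xi)\times\hG/\hG(\eta)$. They are Zariski locally closed, and each is represented by $\xi$ together with a $\hK$-conjugate of $\eta$ commuting with $\xi$. Outside a proper analytic subset of their common domain, $(\sigma,\sigma')$ takes values in a single orbit. After conjugating $\eta$, we may therefore assume that $[\xi,\eta]=0$ and that, over this dense open set, $Q_\sigma\cap Q_{\sigma'}$ is a holomorphic reduction to $\hG(\xi)\cap\hG(\eta)$. The Levi projection maps this group into $\hZ(\eta)$. We obtain a reduction $\theta$ of $\gr Q$ over the same set.

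Let $\EE=\EE^\rho$, and let $\EE'_{\leq b}$ be the filtration defined by $\sigma'$. The filtration of $\gr_a\EE$ defined by $\theta$ is given by the images $\mathcal I_{a,b}$ of $\EE_{\leq a}\cap\EE'_{\leq b}$. These are coherent on $X$, so their saturations are subbundles outside codimension two. For faithful $\rho$, the manifold $\hZ/\hZ(\eta)$ is closed in the corresponding product of flag manifolds. Thus $\theta$ extends outside codimension two and is a weighted reduction.

We have $\sum_a\deg\mathcal I_{a,b}=\deg\EE'_{\leq b}$, and saturation does not decrease the degree. By \eqref{abel} and the positivity of the $c_\rho$, it follows that $\deg\theta\leq\deg\sigma'$. Lemma \ref{fibre}(2), applied in frames of $Q_\sigma\cap Q_{\sigma'}$, gives $w(\gr\varphi,\theta)\leq w(\varphi,\sigma')$ almost everywhere. Adding the two inequalities proves the lemma.
\end{proof}

Take $\sigma=\sop$, and let $\lambda_{\gr}(\theta)<\infty$. Since $\sigma$ minimizes $\lambda+\frac12|\cdot|^2$, Lemma \ref{up} gives
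$$0\leq\lambda(\sigma+\delta\theta)-\lambda(\sigma)+\tfrac12|\xi+\delta\eta|^2-\tfrac12|\xi|^2=\delta\lambda_{\gr}(\theta)+\tfrac12\delta^2|\eta|^2$$
for arbitrarily small $\delta>0$. So $\lambda_{\gr}(\theta)\geq0$, and the graded pair is semistable.

Conversely, suppose that the graded pair of $\sigma$ is semistable. The bundle $\gr Q$ is itself a weighted reduction of type $\xi$, and also of type $-\xi$. The two weights are $\pm(\lambda(\sigma)+|\sigma|^2)$, so $\lambda(\sigma)=-|\sigma|^2$. Lemma \ref{down} gives $\lambda(\sigma')\geq-|\sigma||\sigma'|$ for every $\sigma'$. Therefore
$$\lambda(\sigma')+\tfrac12|\sigma'|^2\geq-\tfrac12|\sigma|^2=\lambda(\sigma)+\tfrac12|\sigma|^2,$$
and $\sigma=\sop$ by Theorem \ref{main}.
\end{proof}

\begin{example}\label{counter}
Without energy completeness the theorem fails, even when the limit exists. Let $\hG=G=(\C^*)^2$ act coordinatewise on $F=\C\times\C^*$, with the standard inner product on $\p=\R^2$. Put $y=\log|z_2|^2$. The function $|z_1|^2e^{y^2}+|z_2|^2$ is strictly plurisubharmonic. For a constant multiple of the K\"ahler metric it defines, a moment map is
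$$\mu=\big(|z_1|^2e^{y^2}+1,\ 2y|z_1|^2e^{y^2}+e^y+1\big).$$
Take the trivial bundle on $X$ and the constant section $\varphi=(1,1)$. Weighted reductions are just vectors $\xi\in\R^2$, and they have degree zero. The weight is infinite unless $\xi_2=0$ and $\xi_1\leq0$, in which case it is $\xi_1$. So the pair is unstable and $\sop=(-1,0)$.

For every nonzero $\xi$ of finite weight the limit exists, and $\gr\varphi=(0,1)$. But for $\eta=(0,-1)$ we find
$$\lambda_{\gr}(\eta)=-\lim_{y\to-\infty}(e^y+1)=-1 .$$
Hence no weighted reduction has a semistable graded pair.
\end{example}

We end by returning to the two problems of \cite{Br2}, now over any compact Hermitian manifold. Take $\hG=GL(r)\times GL(r_0)$, $G=GL(r)$, the trace form, $F=\mathrm{Hom}(\C^{r_0},\C^r)$ and $\mu(y)=\frac12yy^*-\tau\,\mathrm{id}$. An oriented pair is a morphism $\varphi:\mathcal F_0\to\EE$ with fixed source. A weighted reduction is a saturated filtration of $\EE$ indexed by real numbers, and its weight is finite exactly when $\mathrm{Im}\,\varphi\subset\EE_{\leq0}$. Then $\gr\varphi$ is the induced map to $\gr_0\EE$, and
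$$\lambda_{\gr}(\theta)=\sum_{a,b}b\,\big[\deg(\gr_b\gr_a\EE)-(\tau-a)\rk(\gr_b\gr_a\EE)\big]$$
if $\gr\varphi$ takes values in $(\gr_0\EE)_{\leq0}$. Otherwise the weight is infinite.

By Theorem \ref{HNthm}, $\sop$ is thus the unique filtration with $\mathrm{Im}\,\varphi\subset\EE_{\leq0}$ for which $(\gr_0\EE,\gr\varphi)$ is $\tau$-semistable and each nonzero $\gr_a\EE$ with $a\neq0$ is semistable of slope $\tau-a$. In other words, $\sop_h$ vanishes on the quotient which carries $\gr\varphi$, and its eigenvalue on any other quotient is $\tau$ minus the slope. After division by $m$, this is Bruasse's formula for holomorphic pairs. His formula for vector bundles is the case $\varphi=0$, $\tau=\deg\EE/r$.

\end{document}
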